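\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}

\title{The Double Copy on $X(k,n)$: Generalized Color Orderings, Non-Real Corners, and Grassmannian String Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine for which $(k,n)$ the generalized biadjoint amplitudes of Cachazo, Early, Guevara and Mizera (CEGM) admit a Kawai--Lewellen--Tye (KLT) double copy. The matrix of amplitudes indexed by generalized color orderings has rank equal to the number of solutions of the scattering equations on $X(k,n)$ if and only if $k\in\{2,n-2\}$ or $n\le 7$. For $X(3,8)$ there are $188\,112$ solutions, and we show that the rank is exactly $187\,272$. For fixed $k\ge3$ the deficit grows like $n^{(k-1)^2n}$ up to exponential factors, as does the number of solutions. Allowing all logarithmic integrands restores the double copy for $X(3,8)$, but not when $(k-2)(n-k-2)>4$.

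We then turn to Grassmannian string integrals. The real chambers span the twisted homology in every case of finite cluster type, so $X(3,8)$ has a string double copy although it has none in field theory. For every $k\ge3$ and all large $n$ we construct a nonzero twisted cycle without real points, which rules out a string double copy as well.
\end{abstract}

\section{Introduction}

The Cachazo--He--Yuan (CHY) formula expresses the biadjoint amplitudes $m_n(\alpha,\beta)$ as sums over the $(n-3)!$ solutions of the scattering equations \cite{CHY1,CHY2}. CEGM replaced points on a line by the space $X(k,n)$ of $n$ points in general position in $\PP^{k-1}$ \cite{CEGM}. The best understood of the resulting amplitudes is $m^{(k)}_n(\mathbb I,\mathbb I)$. In their work on planar kinematics, Cachazo and Early computed it both as a sum over solutions and as a Laplace transform of the positive tropical Grassmannian \cite{CE}. It is one entry of a matrix $m^{(k)}_n(\Sigma,\Sigma')$, introduced by Cachazo, Early and Zhang, whose rows and columns are generalized color orderings, that is, chambers of real configurations \cite{CEZ1,CEZ2}.

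For $k=2$ the rank of this matrix equals the number of solutions. Every CHY integral is therefore bilinear in color-ordered ones, with the inverse of a maximal invertible submatrix as kernel. This is the KLT relation \cite{KLT,CHY2}, which produces gravity from Yang--Mills theory. The question of a similar structure for $k>2$ is raised in the discussion sections of \cite{CEGM} and \cite{CEZ2}.

The closest earlier work is the recent paper of Kuhrs and Lisitsyn \cite{KL}, which builds on \cite{BD,ST} and concerns integrands before the scattering equations are imposed. They show by computer that the forms of the chambers span all logarithmic forms on $X(3,7)$. They prove that on $X(3,8)$ these forms miss at least $840$ dimensions, because of the M\"obius--Kantor configuration. They also prove that $X(k,n)$ has positive genus when $3\le k\le n-7$ or $7\le k\le n-3$. A dimension count does not decide the double copy from these facts, since $X(3,8)$ has $1\,116\,480$ independent logarithmic forms and only $188\,112$ solutions.

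In this paper we settle the question for all $k$ and $n$:
\[
\rank m^{(k)}_n=\#\{\text{solutions}\}\quad\Longleftrightarrow\quad k\in\{2,n-2\}\ \text{ or }\ n\le7 .
\]
Section \ref{sec:toy} shows the mechanism in one dimension, and Section \ref{sec:setup} contains the precise statements. In Section \ref{sec:invisible} we construct integrands which vanish on no solution, but all of whose color-ordered amplitudes are zero. In Section \ref{sec:finite} we prove the positive results and find the exact rank for $X(3,8)$, without machine computation.

The same question can be asked at finite $\alpha'$ for the Grassmannian string integrals of \cite{AHL}. There it asks whether the real chambers span twisted homology \cite{Miz1}, and the answer is different: they do span for $X(3,8)$. A new obstruction is therefore needed. In Section \ref{sec:string} we find one for every $k\ge3$ and all large $n$.

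\section{Motivation: A Sphere with Two Non-Real Punctures}\label{sec:toy}

Let $R=\PP^1\setminus\{a_1,a_2,a_3,i,-i\}$ with the $a_j$ real, and consider the potential
\[
\mathcal S=\sum_{j=1}^3 s_j\log(z-a_j)+s_0\log(z^2+1),\qquad s_1+s_2+s_3+2s_0=0 .
\]
It has three critical points. If $f\,dz$ and $g\,dz$ have at most simple poles, all at the punctures, the residue theorem gives
\[
\sum_{\mathcal S'=0}\frac{fg}{\mathcal S''}=-\sum_{\text{punctures }v}\frac{\Res_v(f\,dz)\,\Res_v(g\,dz)}{\Res_v d\mathcal S}.
\]
The form attached to a real interval has poles only at its endpoints. So $dz/(z^2+1)$ is orthogonal to all such forms, although it vanishes at no critical point. The matrix of amplitudes has rank two rather than three.

On the other hand, the complement of the intervals consists of two punctured discs. These have no twisted homology when $s_0\notin\Z$, so the intervals do span the twisted Borel--Moore homology of $R$. We will find this curve inside the geometry of $X(3,8)$ exactly $840$ times.

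\section{Color-Ordered CEGM Amplitudes and the Double Copy}\label{sec:setup}

\subsection{Integrands for Generalized Color Orderings}

Let $2\le k\le n-2$, $X=X(k,n)$ and $d=(k-1)(n-k-1)$, and write $p_J$ for the minors. A \emph{chart} is obtained by moving $k+1$ of the points to the standard frame and setting one coordinate of every other point to $1$. It identifies $X$ with the complement in $\C^d$ of the zeros of the non-constant minors.

For a smooth affine variety $Y$ over $\R$, let $\K(Y)$ be its group of real units modulo constants, tensored with $\C$. An element $s=\sum s_i[u_i]$ defines the form $\omega_s=\sum s_i\,d\log u_i$ and the local system $\LL_s$ of branches of $\prod u_i^{s_i}$. The Pl\"ucker divisors are irreducible, so $\K(X)$ is the usual kinematic space. In a chart, the exponents $s_J$ of the non-constant minors are free coordinates on it.

For generic $s$ the scattering equations $\omega_s=0$ have a set $Z(s)$ of $N_{k,n}=|\chi(X)|>0$ nondegenerate solutions \cite{Huh,Ag}. For regular top forms $\varphi=f\,d^dx$ and $\psi=g\,d^dx$, the CEGM integral is
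\begin{equation}\label{eq:pairing}
\langle\varphi,\psi\rangle=\sum_{x\in Z(s)}\frac{f(x)g(x)}{\det(\partial_a\partial_b\mathcal S)(x)},\qquad \mathcal S=\sum_Js_J\log p_J .
\end{equation}
This is a nondegenerate pairing on the space $\C^{Z(s)}$ of values of top forms on the solutions.

Fix a smooth projective compactification $\overline X$ over $\R$ whose boundary $D$ has simple normal crossings, with complex components $D_i$. Put $\sigma_i(s)=\Res_{D_i}\omega_s$. Since $X$ is closed in a torus, no $\sigma_i$ is identically zero. A \emph{corner} $v$ is a point where $d$ components meet, with an ordering of those components. Integration over the small torus $T_v$ around $v$, divided by $(2\pi i)^d$, defines a functional $\Res_v$ on $H^d(X)=H^d(X(\C),\C)$.

We use the following facts from Hodge theory \cite{Del,BD}. The logarithmic top forms make up $F^dH^d(X)$. The common kernel of the $\Res_v$ is $W_{2d-1}H^d(X)$. Finally, $F^d$ maps onto $H^d/W_{2d-1}$.

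A \emph{chamber} $\Sigma$ is an oriented connected component of $X(\R)$. It has a Poincar\'e dual class in $H^d(X)$, so the following definition makes sense.

\begin{defn}
An integrand for $\Sigma$ is a logarithmic form $\varphi_\Sigma$ whose residue at each corner $v$ is the intersection number $\Sigma\cdot T_v$. We put $m^{(k)}_n(\Sigma,\Sigma')=\langle\varphi_\Sigma,\varphi_{\Sigma'}\rangle$.
\end{defn}

When $\varphi_\Sigma$ is unique it is the canonical form of \cite{BD}. For $k=2$ these are the Parke--Taylor forms, and for $k=3$, $n\le8$ they are the integrands of \cite{CEZ2}, as explained in \cite{KL}. Proposition \ref{prop:corner} will show that $m^{(k)}_n$ never depends on the choice.

\subsection{Three Forms of the Double Copy}

A KLT relation is an identity
\begin{equation}\label{eq:KLT}
\langle\varphi,\psi\rangle=\sum_{\Sigma,\Sigma'}\langle\varphi,\varphi_\Sigma\rangle\,K(\Sigma,\Sigma')\,\langle\varphi_{\Sigma'},\psi\rangle\qquad\text{for all }\varphi,\psi,
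\end{equation}
with a kernel $K$ depending on $s$. By linear algebra it exists exactly when the $\varphi_\Sigma$ span $\C^{Z(s)}$, that is, when $\rank m^{(k)}_n=N_{k,n}$. Our main result is the following.

\begin{thm}\label{thm:A}
Let $s$ be generic. A KLT relation \eqref{eq:KLT} exists if and only if $k\in\{2,n-2\}$ or $n\le7$. Moreover,
\[
\rank m^{(3)}_8=N_{3,8}-840=187\,272 .
\]
For fixed $k\ge3$, both $N_{k,n}$ and $N_{k,n}-\rank m^{(k)}_n$ are equal to $n^{(k-1)^2n}e^{O(n)}$ as $n\to\infty$.
\end{thm}

One could try to repair \eqref{eq:KLT} by adding other logarithmic integrands to the $\varphi_\Sigma$.

\begin{thm}\label{thm:B}
For generic $s$, logarithmic forms span $\C^{Z(s)}$ if $(k-2)(n-k-2)\le3$. They do not span it if $(k-2)(n-k-2)\ge5$.
\end{thm}

For string integrals, load each chamber with $\prod|p_J|^{s_J}$ to obtain a class in the Borel--Moore homology $H^{BM}_d(X,\LL_s)$.

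\begin{thm}\label{thm:C}
If $(k-2)(n-k-2)\le3$, the chambers span $H_d^{BM}(X,\LL_s)$ for generic $s$. For each $k\ge3$ there is an $n_0(k)$ such that for $n\ge n_0(k)$ they do not span it for any $s$.
\end{thm}

To interpret this, recall that for generic real $s$ the closed string integral $\int_{X(\C)}\prod|p_J|^{2s_J}\varphi\wedge\overline\psi$, defined by analytic continuation, is a perfect pairing on twisted cohomology. If the chambers span, the twisted period relations write it bilinearly in the open string integrals $\int_\Sigma\prod|p_J|^{s_J}\varphi$ \cite{HY,Miz1}. If they do not, some $\varphi$ has all its open string integrals equal to zero and a nonzero closed string integral. Then no such formula exists.

\subsection{Evaluation at the Corners}

The next formula goes back to Matsumoto and Mizera \cite{Mat,Miz2}; see \cite{MH} for general compactifications. We include a short proof.

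\begin{prop}\label{prop:corner}
For logarithmic forms $\varphi,\psi$ and generic $s$,
\begin{equation}\label{eq:corner}
\langle\varphi,\psi\rangle=\pm\sum_{v}\frac{\Res_v\varphi\,\Res_v\psi}{\prod_{D_i\ni v}\sigma_i(s)} .
\end{equation}
Here each corner is taken with one ordering, and the sign depends only on $d$.
\end{prop}

\begin{proof}
Since all $\sigma_i(s)\neq0$, the section $\omega_s$ of $\Omega^1(\log D)$ vanishes exactly on $Z(s)$. The Koszul complex $(\Omega^\bullet(\log D),\omega_s\wedge)\otimes\Omega^d_{\overline X}$ thus resolves a sheaf supported on $Z(s)$, and $\varphi\otimes\psi$ defines a class in its $d$-th hypercohomology. Project the complex to its term of degree zero and apply the trace $H^d(\Omega^d_{\overline X})\to\C$. Up to sign the result is the sum of the local Grothendieck residues \cite[Ch.~5]{GH}, which is \eqref{eq:pairing}.

To compute it differently, resolve $\Omega^d_{\overline X}$ by the restrictions of $\Omega^d_{\overline X}(D)$ to the intersections $D_{i_1}\cap\dots\cap D_{i_r}$, $r\ge0$. On $D_i=\{z_i=0\}$ let $h_i$ be contraction with $\sigma_i^{-1}z_i\partial_{z_i}$. It does not depend on the coordinates, and $h_i\omega_s+\omega_sh_i=1$. Hence the sections $\pm(h_{i_1}\cdots h_{i_r}\varphi)\otimes\psi$ form a cocycle representing our class. Its component of Koszul degree zero lives on the corners, and its trace is the right side of \eqref{eq:corner}.
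\end{proof}

We record three more general facts.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] A proper closed subvariety of $X$ is disjoint from $Z(s)$ for generic $s$.
\item[(b)] Let $Y$ be smooth of dimension $d$ and closed in a torus, and suppose each $H^p(Y)$ is pure of weight $2p$. For generic exponents, evaluation of logarithmic forms gives an isomorphism $H^d(Y)/\omega_s\wedge H^{d-1}(Y)\cong\C^{Z(s)}$.
\item[(c)] Let $Y$ be smooth and affine over $\R$, of dimension $d$, with $Y(\R)$ orientable. The condition that the chambers span $H_d^{BM}(Y,\LL_s)$ is Zariski open in $t=e^{\pi is}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The pairs $(x,s)$ with $\omega_s(x)=0$ form a vector bundle over $X$ of total dimension $\dim\K(X)$. The part over a proper subvariety cannot dominate $\K(X)$.

(b) Purity gives $H^0(\Omega^p(\log D))=H^p(Y)$ and $H^q(\Omega^p(\log D))=0$ for $q>0$. Take global sections of the Koszul resolution $(\Omega^\bullet(\log D),\omega_s\wedge)$.

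(c) We have $H^{BM}_d(Y,\LL_s)=H^d(Y,\LL_s)$, and $Y$ is homotopy equivalent to a finite complex of dimension at most $d$. So this group is the fiber at $t$ of the finitely generated module $H^d(Y,\C[t^{\pm1}])$. The chambers define elements of that module, and Nakayama's lemma applies.
\end{proof}

\section{Integrands Invisible to All Color Orderings}\label{sec:invisible}

Let $c$ be complex conjugation on the complex points of a real variety, and put $\theta=(-1)^pc^*$ on $H^p$. This is a $\C$-linear involution which preserves products and the weight filtration. It fixes $d\log u$ for every real unit $u$, and it fixes the class of every chamber. Since $c$ reverses each circle of $T_v$, we have $\Res_v\theta\gamma=\Res_{\bar v}\gamma$.

\begin{defn}
A logarithmic form $\varphi$ is \emph{odd} if $\Res_{\bar v}\varphi=-\Res_v\varphi$ for all corners, that is, if $(1+\theta)[\varphi]\in W_{2d-1}$. It is \emph{null} if all its corner residues vanish, that is, if $[\varphi]\in W_{2d-1}$.
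\end{defn}

Let $r_{k,n}$ be the dimension of the image of the odd forms in $\C^{Z(s)}$ for generic $s$, and define $r^0_{k,n}$ in the same way from the null forms. By Lemma \ref{lem:basic}(a), each of these numbers is positive as soon as there is one nonzero form of the corresponding kind.

\begin{prop}\label{prop:obstruction}
We have $\rank m^{(k)}_n\le N_{k,n}-r_{k,n}$. The logarithmic forms span a subspace of $\C^{Z(s)}$ of codimension at least $r^0_{k,n}$.
\end{prop}

\begin{proof}
Conjugate boundary divisors have the same $\sigma_i$, because the minors are real. If $\varphi$ is odd and $[\psi]$ is $\theta$-invariant modulo $W_{2d-1}$, then conjugation permutes the terms of \eqref{eq:corner} and changes their signs. So $\langle\varphi,\psi\rangle=0$, and this applies to $\psi=\varphi_\Sigma$. By \eqref{eq:corner} a null form is orthogonal to every logarithmic form. Both claims now follow from nondegeneracy of the pairing.
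\end{proof}

\subsection{Four Explicit Configurations}

\begin{lem}\label{lem:residue}
Let $f_1,\dots,f_r$ be minors whose common zero scheme $V$ in a chart $\C^d$ is smooth of codimension $r$. If $V$ is finite and has a non-real point, there is a nonzero odd form on $X$. If $V$ is a curve of positive genus, there is a nonzero null form.
\end{lem}

\begin{proof}
Let $Y=\C^d\setminus\{f_1\cdots f_r=0\}$. Restriction from $Y$ to $X$ preserves $F$, $W$ and $\theta$, so it suffices to find the forms on $Y$. In particular, other minors are allowed to vanish on $V$.

The iterated residue $\rho:H^d(Y)\to H^{d-r}(V)(-r)$ is a morphism of mixed Hodge structures commuting with $\theta$. It is onto, since $H^{d-r}(V)$ is spanned by regular top forms and each of these is the residue of some $g\,d^dx/f_1\cdots f_r$ with $g$ a polynomial.

In the first case choose $\gamma$ with $\theta\gamma=-\gamma$ and $\rho\gamma\ne0$, and take a logarithmic form congruent to $\gamma$ modulo $W_{2d-1}$. It is odd, and it is nonzero because $\rho$ kills $W_{2d-1}$. In the second case use Deligne's bigrading. The piece $I^{d,d-1}\subset F^d\cap W_{2d-1}$ maps onto $I^{1,0}H^1(V)\neq0$, so it contains a nonzero null form.
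\end{proof}

Write a configuration as $(\mathrm{Id}\,|\,A)$, and use the chart in which the first column of $A$ and the bold entries below equal $1$. Setting an entry of $A$ to zero is the vanishing of a minor. So is equating two entries in one column, or two entries in one row whose columns have their bold entries in a common row. Each such condition eliminates one coordinate. In this way we cut out the following linear subspaces transversally:
\[
A_{3,8}=\begin{pmatrix}1&\one&\one&\one&\one\\1&x&1&x&0\\1&1&y&0&y\end{pmatrix},\qquad
A_{4,8}=\begin{pmatrix}1&\one&\one&\one\\1&x&x&0\\1&0&x&1\\1&1&0&0\end{pmatrix},
\]
\[
A_{3,10}=\begin{pmatrix}1&0&y&\one&1&y&\one\\1&\one&0&z&\one&1&z\\1&x&\one&0&x&\one&1\end{pmatrix},\qquad
A_{4,9}=\begin{pmatrix}1&\one&\one&1&y\\1&x&x&y&0\\1&x&0&\one&\one\\1&1&x&y&y\end{pmatrix}.
\]
\begin{itemize}
\item Among the minors of $A_{3,8}$ are $xy-1$ and $xy-x-y$. They meet transversally in the two non-real points with $x^2-x+1=0$. This is the M\"obius--Kantor configuration.
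\item We have $\det A_{4,8}=-(x^2-x+1)$, which again gives two non-real points. Non-real rank four configurations on eight points also appear in \cite{CL}.
\item Columns $2,3,4$ and columns $5,6,7$ of $A_{3,10}$ give $xyz+1$ and $xyz-x-y-z+2$. They cut out the affine part $x+y+z=1$ of the smooth cubic $xyz+(x+y+z)^3=0$.
\item The last four columns of $A_{4,9}$ give $xy^2-y-x^2+x$. This curve is smooth, and with $w=xy$ it is birational to the elliptic curve $w^2-w=x^3-x^2$.
\end{itemize}
By Lemma \ref{lem:residue},
\begin{equation}\label{eq:seeds}
r_{3,8}>0,\qquad r_{4,8}>0,\qquad r^0_{3,10}>0,\qquad r^0_{4,9}>0 .
\end{equation}
A null form on $X(3,10)$ was first found in \cite{KL}, using a K3 surface.

\subsection{Adding a Soft Particle}

The generic fiber of the map $\pi:X(k,n+1)\to X(k,n)$ which forgets the last point is the complement of a hyperplane arrangement. Let $\beta_{k,n}>0$ be the absolute value of its Euler characteristic. For fixed $k$ it is a polynomial in $n$ of degree $(k-1)^2$ \cite[Section~3]{Ag}.

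\begin{lem}\label{lem:soft}
We have $r_{k,n+1}\ge\beta_{k,n}\,r_{k,n}$ and $r^0_{k,n+1}\ge\beta_{k,n}\,r^0_{k,n}$.
\end{lem}

\begin{proof}
Let $\tau$ be a wedge of $k-1$ forms $d\log u$, with $u$ a real unit on $X(k,n+1)$. Weights add under products, so $\pi^*\varphi\wedge\tau$ is odd, or null, whenever $\varphi$ is.

We use the soft limit of \cite{CUZ}. Put $s=s'+\epsilon s''$ with $s'\in\K(X(k,n))$ and $s''\in\K(X(k,n+1))$ generic, and divide the equations for the last point by $\epsilon$. At $\epsilon=0$ we find nondegenerate solutions $(x,y)$, where $x\in Z(s')$ and $y$ is a critical point of $s''$ on the fiber over $x$. That fiber is generic by Lemma \ref{lem:basic}(a), so it contains $\beta_{k,n}$ such points. The cohomology of an arrangement complement is generated by $d\log$ forms \cite{Bri}, so by Lemma \ref{lem:basic}(b) the forms $\tau$ span all values at these points.

Choose $r_{k,n}$ odd forms $\varphi_i$ and points $x_j\in Z(s')$ with $\varphi_i(x_j)=\delta_{ij}$. The forms $\pi^*\varphi_i\wedge\tau$ then have rank $\beta_{k,n}r_{k,n}$ on the solutions over the $x_j$. These solutions and this rank persist for small $\epsilon\neq0$, and then for nearby generic kinematics. The proof for null forms is the same.
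\end{proof}

\begin{proof}[Proof of the negative parts of Theorems \ref{thm:A} and \ref{thm:B}]
The duality $X(k,n)\cong X(n-k,n)$ is defined over $\R$. Using it and adding points, we reach every pair with $3\le k\le n-3$ and $n\ge8$ from $(3,8)$ and $(4,8)$. We reach every pair with $(k-2)(n-k-2)\ge5$ from $(3,10)$ and $(4,9)$. Now apply \eqref{eq:seeds}, Lemma \ref{lem:soft} and Proposition \ref{prop:obstruction}.

For fixed $k\ge 3$, iterating Lemma \ref{lem:soft} gives $r_{k,n}\ge n^{(k-1)^2n}e^{-O(n)}$. On the other hand, by \cite[Theorem~1]{CHKS} the number $N_{k,n}$ is at most the coefficient of $z^d$ in $(1-z)^d/\prod_J(1-z\deg p_J)$. That coefficient is at most $(2k)^d\binom{n^k+d}{d}=n^{(k-1)^2n}e^{O(n)}$. This proves the growth statement.
\end{proof}

\section{Explicit Results in Finite Type}\label{sec:finite}

We now build $X(2,n)$, and $X(3,n)$ for $n\le8$, by removing one hypersurface at a time. The class below is a real variant of Schock's quasilinear varieties \cite{Sch}, with the curve $R$ of Section \ref{sec:toy} as an extra building block.

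\begin{defn}
\emph{Elementary} varieties $Y$ and their \emph{defects} $\nu(Y)$ are defined recursively.
\begin{enumerate}
\item A real point is elementary of defect $0$. The curve $R$ is elementary of defect $1$.
\item If $Y$ is elementary of defect $0$, so is $Y\times\Gm$.
\item Call a closed hypersurface $V$ in an elementary variety $Y'$ \emph{admissible} if $V$ is elementary and $\K(Y')\to\K(V)$ is onto. In that case $Y=Y'\setminus V$ is elementary of defect $\nu(Y')+\nu(V)$.
\end{enumerate}
\end{defn}

These varieties are smooth, affine and geometrically irreducible.

\begin{prop}\label{prop:elementary}
Let $Y$ be elementary of dimension $d$ and defect $\nu$, and let $s\in\K(Y)$ be generic.
\begin{enumerate}
\item[(a)] Each $H^p(Y)$ is pure of weight $2p$. The involution $\theta$ is trivial on it for $p<d$, and has a $(-1)$-eigenspace of dimension $\nu$ for $p=d$.
\item[(b)] $H^1(Y(\R),\Z/2)=0$.
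\item[(c)] The chambers span a subspace of codimension at most $2\nu$ in $H^d(Y)$. Together with $\omega_s\wedge H^{d-1}(Y)$ they span its $\theta$-invariant part.
\item[(d)] The chambers span $H^{BM}_d(Y,\LL_s)$.
\end{enumerate}
\end{prop}

\begin{proof}
The case of a point is clear. For $R$, the group $H^1$ consists of the residue vectors with sum zero, and $\theta$ exchanges the residues at $\pm i$. The intervals span the vectors vanishing at $\pm i$, and $\omega_s$ supplies the remaining invariant direction. Part (d) for $R$ was checked in Section \ref{sec:toy}. For $Y\times\Gm$ use the K\"unneth formula; the generic twisted homology is zero.

Let $Y=Y'\setminus V$. The Gysin maps vanish for reasons of weight, so there are $\theta$-equivariant exact sequences
\begin{equation}\label{eq:gysin}
0\to H^p(Y')\to H^p(Y)\to H^{p-1}(V)(-1)\to0 .
\end{equation}
This proves (a). The exact sequence $H^1(Y'(\R))\to H^1(Y(\R))\to H^1(V(\R))$ with coefficients $\Z/2$ proves (b).

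A chamber of $Y'$ restricts to a sum of chambers of $Y$. A chamber $\Sigma$ of $V$ separates the chamber of $Y'$ containing it, by (b). One of the two sides is a sum of chambers of $Y$ whose boundary on $V$ is $\pm\Sigma$. So chambers of $V$ lift to sums of chambers in \eqref{eq:gysin}, which gives the first part of (c).

The remaining claims are open conditions on $s$, using Lemma \ref{lem:basic}(c) for (d). We may therefore check them for generic $s$ in the subspace $\K(Y')$. By admissibility such an $s$ restricts to a generic element of $\K(V)$. Multiplication by $\omega_s$ commutes with \eqref{eq:gysin} up to sign, so the second part of (c) for $Y'$ and $V$ implies it for $Y$. For (d), apply the same lifting of chambers to the exact sequence
\[
H_d^{BM}(Y',\LL_s)\to H_d^{BM}(Y,\LL_s)\to H_{d-1}^{BM}(V,\LL_s).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:sections}
Let $B$ be elementary of defect $0$, and let $g_1,\dots,g_r$ be distinct regular functions on it, $r\ge1$, no three of which agree at any point. Suppose each nonempty set $V_{ij}=\{g_i=g_j\}$ is admissible. Then the complement of the graphs in $B\times\mathbb A^1$ is elementary of defect $\sum_{i<j}\nu(V_{ij})$.
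\end{lem}

\begin{proof}
Removing the first graph leaves $B\times\Gm$. When the $j$-th graph is removed, what remains of it is $B_j=B\setminus\bigcup_{i<j}V_{ij}$. These $V_{ij}$ are disjoint, so $B_j$ is elementary. They are irreducible, so $\K(B_j)$ is spanned by $\K(B)$ and the functions $g_j-g_i$. The latter are restrictions of the units $t-g_i$, where $t$ is the coordinate on $\mathbb A^1$. Hence $B_j$ is admissible.
\end{proof}

\subsection{Case I: $k=2$}

The space $X(2,n+1)$ is the complement of disjoint graphs in $X(2,n)\times\mathbb A^1$. So every $X(2,n)$ is elementary of defect $0$.

\subsection{Case II: $k=3$}

For a set $\mu$ of three disjoint pairs of labels, let $C_n(\mu)\subset X(3,n)$ be the locus where the three corresponding lines are concurrent. These are the strata used in \cite{Ag} to compute Euler characteristics.

\begin{lem}\label{lem:addpoint}
Let $n\le7$, and let $B\subset X(3,n)$ be closed and elementary of defect $0$. Suppose each $B\cap C_n(\mu)$ different from $B$ is admissible. Then $\pi^{-1}(B)\subset X(3,n+1)$ is elementary, and its defect is the sum of $\nu(B\cap C_n(\mu))$ over these $\mu$.
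\end{lem}

\begin{proof}
Removing the lines $12,13,23$ from $B\times\PP^2$ leaves $B\times\Gm^2$. Remove the other lines $ab$, $a<b$, in the order $14,24,34,15,\dots$. The point $x_a$ lies on an earlier line, so we can parametrize the rest of the line $ab$ as $tx_a+x_b$. An earlier line $cd$ not through $x_a$ meets it at $t=-p_{bcd}/p_{acd}$, and there is at least one such line.

Two distinct functions of this kind agree only where three lines with disjoint labels are concurrent. Three of them never agree, as this would require eight labels. By Lemma \ref{lem:sections} the hypersurface being removed is elementary. Its units come from $B$ and from ratios of the earlier lines, so it is admissible. Each $\mu$ occurs once, on the last of its three lines.
\end{proof}

Starting from the point $X(3,4)$, we see that $X(3,5)$ and $X(3,6)$ have defect $0$.

Next consider $C=C_6(14|25|36)$. Take the first three points as the basis and the point of concurrence as $(1,1,1)$. The last three points become $(a,1,1)$, $(1,b,1)$ and $(1,1,c)$. So $C$ is the complement in $\mathbb A^3$ of the zeros of
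\[
a,\ b,\ c,\quad a-1,\ b-1,\ c-1,\quad ab-1,\ ac-1,\ bc-1,\quad abc-a-b-c+2 ,
\]
all of which are restrictions of units on $X(3,6)$. The base $B=\{a,b\ne0,1;\ ab\ne1\}$ has defect $0$ by Lemma \ref{lem:sections}. Over it we remove
\[
c=0,\quad 1,\quad \frac1a,\quad \frac1b,\quad \frac{a+b-2}{ab-1}.
\]
The third and fourth values agree on $a=b$, the first and last agree on $a+b=2$, and there are no other coincidences. Both curves are lines with four real punctures, and their units come from $B$. Hence $C$ is admissible of defect $0$. By Lemma \ref{lem:addpoint}, $X(3,7)$ has defect $0$.

Of the other $14$ matchings of six labels, six share a pair with $14|25|36$ and eight do not. Up to relabeling, they cut out the following surfaces in $C$.
\begin{itemize}
\item The matching $15|24|36$ gives $a=b$. Here $a\neq0,\pm1$, and $c$ avoids the four values $0$, $1$, $1/a$, $2/(a+1)$, which are always distinct. This surface is admissible of defect $0$.
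\item The matching $15|26|34$ gives $abc=1$. This surface is $B$ with the curve $a+b+c=3$ removed. The curve is parametrized isomorphically by
\[
(a-1,b-1,c-1)=\frac{u^2+uv+v^2}{uvw}\,(u,v,w),\qquad u+v+w=0,
\]
where $[u:v]$ avoids the three real zeros of $uvw$ and the two non-real zeros of $u^2+uv+v^2$. So it is a copy of $R$, and $a-1$, $b-1$, $c-1$ span its three-dimensional space $\K(R)$. The surface is admissible of defect $1$.
\end{itemize}
By Lemma \ref{lem:addpoint}, each $C_7(\mu)\cong\pi^{-1}(C)$ has defect $8$. Its units come from $C$ and from the lines, so it is admissible in $X(3,7)$. There are $105$ choices of $\mu$ on seven labels. A last application of the lemma gives
\begin{equation}\label{eq:840}
\nu(X(3,8))=105\times8=840 .
\end{equation}

\begin{proof}[Proof of the positive parts of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C}]
Up to duality, the spaces with $(k-2)(n-k-2)\le3$ are $X(2,n)$, $X(3,6)$, $X(3,7)$ and $X(3,8)$. All are elementary. Proposition \ref{prop:elementary}(d) gives the claim in Theorem \ref{thm:C}. Part (a) and Lemma \ref{lem:basic}(b) give the claim in Theorem \ref{thm:B}, together with a decomposition
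\[
\C^{Z(s)}=\bigl(H^d(X)^{\theta=1}/\omega_s\wedge H^{d-1}(X)\bigr)\oplus H^d(X)^{\theta=-1}.
\]
The summands are orthogonal by the proof of Proposition \ref{prop:obstruction}, so the pairing is nondegenerate on each. By Proposition \ref{prop:elementary}(c) the $\varphi_\Sigma$ span the first. Therefore $\rank m^{(k)}_n=N_{k,n}-\nu(X)$. Finally, $N_{3,8}=188\,112$ by \cite{CUZ,Ag}.
\end{proof}

The construction also determines a number left open in \cite{KL}.

\begin{cor}
The forms $\varphi_\Sigma$ span a subspace of codimension $1680$, and so of dimension $1\,114\,800$, in the space of logarithmic forms on $X(3,8)$.
\end{cor}

\begin{proof}
The codimension is at most $1680$ by Proposition \ref{prop:elementary}(c). The $840$ labelings of the M\"obius--Kantor configuration give $1680$ non-real corners, at which every $\varphi_\Sigma$ has residue zero. We show that these residues are independent functionals.

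Fix a labeling. Each label lies on three of the eight lines $J$, so $1/\prod p_J$ has Parke--Taylor weight and defines a top form $\varphi$. Let $u$ be a cross-ratio which is non-real at the two corners. Then $\varphi$ and $u\varphi$ have independent residues there, and they have poles on at most ten Pl\"ucker divisors. Their residues at the other corners vanish, provided that six lines determine a labeling.

To check this, view the points as $\mathbb F_3^2\setminus0$, where the non-collinear pairs are the antipodal ones. Replacing two disjoint lines by two other triples would make one point antipodal to two points. Replacing $xab,\,xcd$ by $xac,\,xbd$ would force $c=-a$ and $d=-b$, hence $x=0$. Both are impossible.
\end{proof}

\section{Grassmannian String Integrals and a Cycle without Real Points}\label{sec:string}

It remains to prove the second part of Theorem \ref{thm:C}. Fix $k\ge3$. Our cycle will be a family of small cubes over a real chamber. In each cube two or three non-real points move, and the chamber holds the real points in place.

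\subsection{A Non-Real Seed}

\begin{lem}\label{lem:seed}
There are non-real points $q=(q_1,\dots,q_h)$ in $\PP^{k-1}$ and, for $1\le j\le b=h(k-1)$, disjoint nonempty sets $G_j$ of real points and nonempty sets $Q_j\subset\{q_1,\dots,q_h\}$ with $|G_j|+|Q_j|=k$, such that:
\begin{enumerate}
\item[(i)] the $G_j\cup Q_j$ are the only linearly dependent sets of at most $k$ of these points;
\item[(ii)] the minors $f_j=\det(G_j\cup Q_j)$ are local coordinates for the position of $q$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k=3$ take $q_1=(0,1,x)$, $q_2=(y,0,1)$ and $q_3=(1,z,0)$ at $x=y=z=1+i$. Three of the $G_j$ are pairs of generic real points on the three coordinate lines. The others are the single points $(2,1,2)$, $(2,2,1)$, $(1,2,2)$, which lie on $q_1q_2$, $q_2q_3$, $q_3q_1$ respectively. These three real points are not collinear, and neither are the $q_i$. A non-real point lies on only one real line, and a non-real line has only one real point, so (i) holds. The first three minors confine the $q_i$ to their lines. The other three become $xy-2y+2$ and its cyclic shifts, whose Jacobian is $4i\neq0$. This gives (ii).

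For $k\ge4$ take $q_1=e_1+xe_2$ and $q_2=e_3+ye_4$ at $x=y=i$. Choose $k-2$ generic real hyperplanes through each of the lines $\langle e_1,e_2\rangle$ and $\langle e_3,e_4\rangle$, and take $k-1$ generic real points in each hyperplane. Take also $k-2$ generic real points in each of
\[
T_1=\{u_1+u_3=u_2+u_4=0\},\qquad T_2=\{u_1-u_4=u_2+u_3=0\}.
\]
The hyperplanes confine $q_1,q_2$ to their lines. The last two minors are then multiples of $y-x$ and $1+xy$, so (ii) holds.

For (i), a minimal dependent set of at most $k$ points spans a proper subspace $V$. By genericity, $V$ contains the whole subspace from which each real member was drawn. If $V$ is one of the chosen hyperplanes, it contains no other such subspace and only one $q_i$, so the set is the corresponding $G_j\cup Q_j$. Otherwise $V$ contains exactly one $T_i$, since $T_1+T_2=\R^k$. It also contains one of the $q$'s, which do not lie in $T_i$. So the set has $k$ elements and is again some $G_j\cup Q_j$.
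\end{proof}

\subsection{Holding Real Points in Place}

It is familiar from \cite{Mnev,GHJSV} that the signs of the minors of a large configuration can nearly determine a part of it. We need more, because the spans of the added points must stay away from the seed throughout the chamber.

\begin{lem}\label{lem:pin}
There is a finite set $\W$ of subspaces of $\R^k$, of dimensions between $1$ and $k-2$, with the following property. Let $x^0$ be a real configuration which together with the standard frame is in general position, and let $\eta>0$. For all large $n$ there is a chamber $\Sigma$ of $X(k,n)$ in which every configuration, with its first $k+1$ points put in the standard frame, consists of
\begin{enumerate}
\item[(i)] a configuration $\eta$-close to $x^0$, and
\item[(ii)] auxiliary points, including the frame, any $r\le k-2$ of which span a subspace $\eta$-close to a member of $\W$.
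\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: guards.} For $j<k$ let $\Lambda_j=\langle e_i:i\ne j,k\rangle$, and choose a generic flag $F^j_1\subset\dots\subset F^j_{k-2}=\Lambda_j$. For each $j$ and $r$ choose $r(k-r)+1$ tuples of $k-r$ points, called guards. In each tuple all points but the last are generic, and the last is generic in the hyperplane spanned by the others and $F^j_r$.

Let $\W$ consist of the spans of at most $k-2$ vectors, taken from the frame, the guards and initial segments of the flags. Such vectors are independent, because each flag vector and each guard is generic in a subspace of dimension at least $k-2$.

Each tuple defines a hypersurface $\{V:\det(V,\text{tuple})=0\}$ through $F^j_r$ in the real Grassmannian $G(r,k)$. Its conormal there is a generic rank one tensor, so the $r(k-r)+1$ conormals are in general linear position. After an arbitrarily small generic move of the guards, to the appropriate sides, these hypersurfaces bound an arbitrarily small curved simplex with $F^j_r$ in its interior. Fix such a move.

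\emph{Step 2: clusters.} Fix a generic dense sequence $u^1,u^2,\dots$ in $\R^2$. For each $j$ pick a basis vector $e=e_i$ of $\Lambda_j$. Take distinct points $w_1,w_2,\dots$ on a short arc of a rational normal curve in $\Lambda_j$ with osculating flag $F^j$, normalized to have $e$-coordinate $1$. For $k=3$ take all $w_a=e$. The $j$-th cluster consists of at least $m$ points
\[
y_a=w_a+\epsilon\,(u^a_1e_j+u^a_2e_k).
\]
If the arc is short and $\epsilon>0$ is small in terms of the size of the cluster, any $r\le k-2$ of them span a subspace inside the simplex around $F^j_r$. Perturb the configuration formed by the frame, $x^0$, the guards and the clusters slightly into general position, and let $\Sigma$ be its chamber. Every large $n$ can be reached with $m$ large.

\emph{Step 3: rigidity.} We claim that as $m\to\infty$, each guard and each point of $x^0$ tends to its initial position, uniformly on $\Sigma$. Call such a point $z$, with initial position $z^0$. Take any sequence of configurations in these chambers with $m\to\infty$. It suffices to show that $z_j/z_k\to z^0_j/z^0_k$ for each $j$.

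Project from the $k-3$ basis vectors of $\Lambda_j$ other than $e$. All $3\times3$ determinants of projected points are minors, so they keep their signs on $\Sigma$. Use affine coordinates $(\xi_1,\xi_2)$ in which $e$ is the origin, $e_j$ and $e_k$ are the directions of the axes, and the last frame point is $(1,1)$. Count $e$ as a member of the $j$-th cluster, with $u=0$. On this cluster $\xi_1,\xi_2<1$, and we put
\[
A=-\log(1-\xi_1),\qquad B=\log(1-\xi_2).
\]
The level sets of $A$, $B$ and $A+B$ are lines through frame points. Hence throughout $\Sigma$ these functions order the cluster as they did initially. For small $\epsilon$ these are the orders given by $\alpha=u_1$, $\beta=-u_2$ and $\alpha+\beta$.

Suppose four members satisfy $0<\alpha_2-\alpha_1<\beta_4-\beta_3$. By density there are members $y,y'$ with $(\alpha,\beta)$ slightly above $(\alpha_2,\beta_3)$ and slightly below $(\alpha_1,\beta_4)$ respectively, so that $\alpha+\beta$ is smaller at $y$. For large $m$ we get
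\[
A_2+B_3<(A+B)(y)<(A+B)(y')<A_1+B_4 ,
\]
that is, $A_2-A_1<B_4-B_3$. The same holds with the two coordinates exchanged. Subdividing intervals into many nearly equal parts shows that every ratio of an $A$-increment to a $B$-increment tends to the corresponding ratio for $\alpha$ and $\beta$. So there are numbers $\lambda_m>0$ such that, for each fixed member,
\begin{equation}\label{eq:power}
1-\xi_1=e^{-\lambda_m(u_1+o(1))},\qquad 1-\xi_2=e^{-\lambda_m(u_2+o(1))}.
\end{equation}

Suppose $\lambda_m\to\lambda\in(0,\infty]$ along a subsequence, and consider triples of members near the collinear points $u=(1,-1),(0,0),(-1,1)$. If $\lambda$ is finite, their images \eqref{eq:power} lie near three distinct points of a hyperbola. If $\lambda=\infty$, one term dominates their determinant. In both cases all such triples eventually have the same orientation. But both orientations occur initially, which is a contradiction. Thus $\lambda_m\to0$ and $\xi=\lambda_m(u+o(1))$.

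Let $z_e$ be the $e$-coordinate of $z$, and let $z'$ be a limit of the unit vectors along $(z_j,z_k,\lambda_mz_e)$, where we normalize $z_k=z_k^0=1$. For all $u,u'\in\R^2$, the determinant of $(u,1),(u',1),z'$ has weakly the same sign as that of $(u,1),(u',1),(z^0_j,z^0_k,0)$. So $z'$ lies on every line of direction $(z^0_j,z^0_k)$, and it is proportional to $(z^0_j,z^0_k,0)$. This proves the claim, and with it (i).

\emph{Step 4: spans.} For large $m$ the guards barely move on $\Sigma$, so the simplices of Step 1 persist. Their walls are given by minors and $\Sigma$ is connected, so the span of $r\le k-2$ points of the $j$-th cluster stays inside the simplex around $F_r^j$. Sums of independent subspaces vary continuously, and (ii) follows.
\end{proof}

\subsection{The Cycle}

\begin{proof}[Proof of the second part of Theorem \ref{thm:C}]
Start from Lemma \ref{lem:seed}. For each $j$ choose $g_j\in G_j$ and a generic real vector $v_j$. Choose also $k+1$ generic real points, which will define a chart whose hyperplane at infinity is spanned by $k-1$ of them. Property (i) of that lemma still holds with these vectors included.

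Move all these vectors by one generic element of $GL_k(\R)$. Then each $r$-dimensional member of $\W$ is complementary to the span of any $k-r$ of them. If $r=k-2$, it is also complementary to each $\langle q_i,\bar q_i\rangle$.

For small $\delta>0$, let $x^0$ consist of the sets $G_j$, the twins $g_j'=g_j+\delta v_j$ and the $k+1$ chart points. Let $\Sigma$ be a chamber of $X(k,n-h)$ given by Lemma \ref{lem:pin} with $\eta=\delta^2$. The estimates below hold as $\delta\to0$, uniformly in $n$ and on $\Sigma$. So one small $\delta$ will serve for all large $n$.

Let $f_j'$ and $f_j''$ be the minor $f_j$ with $g_j$ replaced by $g_j'$ and by $v_j$ respectively, and put
\[
z_j=\frac{f_j}{f_j-f_j'} .
\]
On a fixed neighborhood of the initial $q$, the functions $\delta z_j$ tend to $-f_j/f_j''$. These are local coordinates by Lemma \ref{lem:seed}. So over each point of $\Sigma$ the conditions $z_j\in(0,1)$ define a cube of positions of $q$ within $O(\delta)$ of the initial one. On it
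\begin{equation}\label{eq:jac}
\det(\partial q/\partial z)=\delta^b(c_0+o(1)),\qquad c_0\neq0 .
\end{equation}
Let $\Gamma\cong\Sigma\times(0,1)^b$ be the union of these cubes. It is semialgebraic of real dimension $d$.

\emph{Every minor is nonzero on $\Gamma$ and has a bounded continuous argument.} This is clear for minors without any $q_i$. It holds for $f_j$ and $f_j'$, which are $z_j$ and $z_j-1$ times a nearly constant function.

Consider another minor with some $q_i$ and at most $k-2$ auxiliary points. Divide it by $\delta$ for each pair of twins it contains, and by the length of the wedge of its auxiliary points. The result is close to a constant, which is nonzero by Lemma \ref{lem:seed}(i) and our generic choices.

The remaining minors are $\det(W,y,q_i)$, where $W$ is a wedge of $k-2$ auxiliary points and $y$ is another. The span of $W$ is complementary to $\langle q_i,\bar q_i\rangle$, so $y\mapsto\det(W,y,q_i)$ is an $\R$-linear isomorphism from $\R^k/W$ to $\C$. Throughout $\Sigma$ the points $y$ and $g_1$ are independent modulo $W$. Hence $\det(W,y,q_i)/\det(W,g_1,q_i)$ is never real. Its denominator has already been treated, so the claim follows.

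\emph{The cycle has a nonzero period.} Pass to the chart $\C^d$ chosen above, and let $H=\C^d\setminus X$. All points stay near finitely many points off the hyperplane at infinity, so $\Gamma$ is bounded. Its boundary lies in $H$. Since $q_1$ stays near a non-real point, the closure of $\Gamma$ lies in a half-space $U=\{\operatorname{Im}\zeta>0\}$, where $\pm\zeta$ is a coordinate of $q_1$. The set $U$ has no real points.

By the previous claim $\LL_s$ is trivial on $\Gamma$, and
\[
I(s)=\int_\Gamma\prod_Jp_J^{s_J}\,d^dx
\]
is analytic when the exponents of the non-constant minors are positive. As $s\to0$ it tends to $\int_\Gamma d^dx$, which is nonzero by \eqref{eq:jac}. Hence there is an open set of positive $s$ for which $I(s)\ne0$ and no $\sigma_i(s)$ is an integer. Here we take $\overline X$ to dominate the projective closure of the chart.

For such $s$ the monodromy around every $D_i$ is nontrivial. So $j_!\LL_{\pm s}=Rj_*\LL_{\pm s}$ for the inclusion $j$ of $X$ in $\overline X$, and by proper pushforward also for its inclusion in $\C^d$. Restricting to $U$ shows that
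\[
H_d(U\cap X,\LL_s)\longrightarrow H_d(U,U\cap H;\LL_s)
\]
is an isomorphism. This is the usual regularization of twisted cycles \cite{AK}. Thus $\Gamma$ is homologous relative to $H$, by a finite semialgebraic chain, to a compact twisted cycle $\gamma$ in $U\cap X$. The integrand is closed and tends to zero along $H$, so by Stokes' theorem its integral over $\gamma$ is $I(s)$. In particular $\gamma\neq0$ in $H_d(X,\LL_s)$.

\emph{Conclusion.} The cycle $\gamma$ is disjoint from every chamber. The intersection pairing between $H_d(X,\LL_s)$ and $H_d^{BM}(X,\LL_{-s})$ is perfect, so the chambers do not span the latter. The corresponding values of $e^{-\pi is}$ are Zariski dense. By Lemma \ref{lem:basic}(c), the chambers span for no $s$.
\end{proof}

\section{Discussions}

For $k=2$, the real chambers, the logarithmic forms and the twisted real cycles each account for all solutions of the scattering equations. We have seen that for $k\ge3$ these three statements separate, and that each fails for its own reason. Color orderings miss the non-real corners. Logarithmic forms miss part of the contribution of boundary curves of positive genus. Real cycles at finite $\alpha'$ survive the first obstruction on $X(3,8)$, but for large $n$ they miss small cells far from the real locus. A double copy for general CEGM amplitudes must therefore use integrands with non-logarithmic singularities, and its string version must use complex contours.

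Theorem \ref{thm:A} covers all $(k,n)$, but the other two theorems leave gaps. Theorem \ref{thm:B} does not decide the three pairs $(3,9)$, $(6,9)$ and $(4,8)$. Our proof of Theorem \ref{thm:C} gives no explicit $n_0(k)$, so we do not know where the string double copy first fails.

Finally, our rank computations concern generic kinematics. Planar kinematics \cite{CE} involves only $2n$ minors, and the obstructions of Section \ref{sec:invisible} use others. It is natural to ask which subspaces of kinematic space through the planar point retain a double copy for all $k$ and $n$.

\begin{thebibliography}{99}
\bibitem{Ag} D. Agostini, T. Brysiewicz, C. Fevola, L. K\"uhne, B. Sturmfels and S. Telen, \emph{Likelihood degenerations}, with an appendix by T. Lam, arXiv:2107.10518.
\bibitem{AK} K. Aomoto and M. Kita, \emph{Theory of Hypergeometric Functions}, Springer, 2011.
\bibitem{AHL} N. Arkani-Hamed, S. He and T. Lam, \emph{Stringy canonical forms}, arXiv:1912.08707.
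\bibitem{Bri} E. Brieskorn, \emph{Sur les groupes de tresses}, S\'eminaire Bourbaki, exp. 401, 1971/72.
\bibitem{BD} F. Brown and C. Dupont, \emph{Positive geometries and canonical forms via mixed Hodge theory}, arXiv:2501.03202.
\bibitem{CE} F. Cachazo and N. Early, \emph{Planar kinematics: cyclic fixed points, mirror superpotential, $k$-dimensional Catalan numbers, and root polytopes}, arXiv:2010.09708.
\bibitem{CEGM} F. Cachazo, N. Early, A. Guevara and S. Mizera, \emph{Scattering equations: from projective spaces to tropical Grassmannians}, arXiv:1903.08904.
\bibitem{CEZ1} F. Cachazo, N. Early and Y. Zhang, \emph{Color-dressed generalized biadjoint scalar amplitudes: local planarity}, SIGMA \textbf{20} (2024) 016.
\bibitem{CEZ2} F. Cachazo, N. Early and Y. Zhang, \emph{Generalized color orderings: CEGM integrands and decoupling identities}, arXiv:2304.07351.
\bibitem{CHY1} F. Cachazo, S. He and E. Y. Yuan, \emph{Scattering equations and KLT orthogonality}, arXiv:1306.6575.
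\bibitem{CHY2} F. Cachazo, S. He and E. Y. Yuan, \emph{Scattering of massless particles: scalars, gluons and gravitons}, arXiv:1309.0885.
\bibitem{CUZ} F. Cachazo, B. Umbert and Y. Zhang, \emph{Singular solutions in soft limits}, arXiv:1911.02594.
\bibitem{CHKS} F. Catanese, S. Ho\c{s}ten, A. Khetan and B. Sturmfels, \emph{The maximum likelihood degree}, Amer. J. Math. \textbf{128} (2006) 671.
\bibitem{CL} D. Corey and D. Luber, \emph{Singular matroid realization spaces}, arXiv:2307.11915.
\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971) 5.
\bibitem{GHJSV} X. Goaoc, A. Hubard, R. de Joannis de Verclos, J.-S. Sereni and J. Volec, \emph{Limits of order types}, Symposium on Computational Geometry, 2015.
\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.
\bibitem{HY} M. Hanamura and M. Yoshida, \emph{Hodge structure on twisted cohomologies and twisted Riemann inequalities I}, Nagoya Math. J. \textbf{154} (1999) 123.
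\bibitem{Huh} J. Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. \textbf{149} (2013) 1245.
\bibitem{KLT} H. Kawai, D. C. Lewellen and S.-H. H. Tye, \emph{A relation between tree amplitudes of closed and open strings}, Nucl. Phys. B \textbf{269} (1986) 1.
\bibitem{KL} A. Kuhrs and A. Lisitsyn, \emph{Positive geometry of oriented matroid strata}, arXiv:2611.32956.
\bibitem{MH} S.-J. Matsubara-Heo, \emph{Localization formulas of cohomology intersection numbers}, arXiv:2104.12584.
\bibitem{Mat} K. Matsumoto, \emph{Intersection numbers for logarithmic $k$-forms}, Osaka J. Math. \textbf{35} (1998) 873.
\bibitem{Miz1} S. Mizera, \emph{Combinatorics and topology of Kawai--Lewellen--Tye relations}, arXiv:1706.08527.
\bibitem{Miz2} S. Mizera, \emph{Scattering amplitudes from intersection theory}, arXiv:1711.00469.
\bibitem{Mnev} N. E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. \textbf{1346} (1988) 527.
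\bibitem{Sch} N. Schock, \emph{Quasilinear tropical compactifications}, arXiv:2112.02062.
\bibitem{ST} B. Sturmfels and S. Telen, \emph{Positive geometries from cubic surfaces}, arXiv:2605.11909.
\end{thebibliography}

\end{document}
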